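\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A Projectivity Theorem for Compactified Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical compactified Jacobians of a nodal curve are projective, while the other smoothable compactified Jacobians are constructed only as proper algebraic spaces. We prove that none of the latter is projective, by recovering a real divisor on the dual graph from an ample class. The result extends to complex curves with planar singularities, and the same constructions give a Torelli theorem for isomorphisms of fine compactified Jacobians.
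\end{abstract}

\maketitle

\section{Overview}

A reducible nodal curve has many compactified Jacobians. The \textit{classical} ones, which go back to Oda and Seshadri \cite{OS}, depend on a real number attached to each component, and are projective by geometric invariant theory. Work of Pagani--Tommasi, Viviani, and Fava--Pagani--Viviani \cite{PT2, Viv, FPV1, FPV2} has classified all \textit{smoothable} compactified Jacobians, meaning those which are limits of Jacobians of smooth curves, and has shown that some are not classical. The new spaces are built from valuative criteria, and that work leaves open whether they are projective. We settle this problem. The precise statements are Theorem \ref{main} and Corollary \ref{planar}, from which we have the following.

\begin{theorem*}
A smoothable compactified Jacobian of a nodal curve over an algebraically closed field is projective if and only if it is classical. The same holds for the V-compactified Jacobians of any reduced complex curve with planar singularities.
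\end{theorem*}

The compactified Jacobian need not be fine, and there is no hypothesis on the dual graph.

Our strategy has a parallel in Griffith's Torelli theorem for graphs \cite{Gri}. There, divisors are traded for partial orientations, a map of graph Jacobians is made to act on these one edge at a time, and what remains is a single translation, the rigidity divisor. We will see that an ample class on a compactified Jacobian yields an endomorphism of the cycle space of the dual graph which also acts one edge at a time. This time the remaining translation is an Oda--Seshadri parameter.

Section \ref{history} surveys earlier work. Section \ref{background} states the results we quote and translates sheaves into orientations. In Section \ref{limits} we compute limits of sheaves in this language. Section \ref{ample} proves the main theorem: we attach polytopes to an ample class in \ref{polytopes}, assemble them into a hyperplane arrangement in \ref{developing}, and read off a divisor in \ref{proof}. In Section \ref{torelli} we show that an isomorphism of fine compactified Jacobians, projective or not, lifts to a cyclic bijection of dual graphs. Section \ref{applications} contains examples and the extension to planar singularities.

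\section{History and Motivation} \label{history}

Line bundles on a singular curve can degenerate to torsion-free sheaves. When the curve is reducible a family has many such limits, so a proper moduli space must select some sheaves and discard others. For decades the selection was made by comparing the degree on each subcurve with a linear function of the subcurve. This is the method of Oda--Seshadri, Caporaso, Simpson, and Esteves \cite{OS, Cap, Sim, Est}.

Pagani and Tommasi proposed studying all open and proper subspaces of the space of simple sheaves, and found universal families in genus one which arise from no linear function \cite{PT1, PT2}. Viviani classified the smoothable fine compactified Jacobians of a nodal curve by \textit{V-stability conditions}, and found nonclassical examples on a single curve \cite{Viv}. Fava, Pagani, and Viviani removed the fineness hypothesis and extended the construction to reduced curves \cite{FPV1, FPV2}. A V-stability condition behaves like the rounding of a linear function on any three complementary subcurves. The issue is whether projectivity forces it to be one.

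The relevant polyhedral geometry is well established. Oda and Seshadri describe classical compactified Jacobians by periodic tilings (see also \cite{CPS}), and Alexeev attaches complexes of moment polytopes to polarized varieties with semiabelian group actions \cite{Ale}. Crepeau relates stability conditions to subdivisions of Lawrence polytopes \cite{Cre}. The closest precedent we know for our theorem is a local one, due to Arbo and Proudfoot: the hypertoric variety of a zonotopal tiling is projective over its affinization exactly when the tiling is regular \cite{ArP}. In our situation there is no affine base, and the scale and position of the periodic arrangement must both be recovered from the ample class.

On the Torelli side, Caporaso--Viviani and Su--Wagner showed that the lattice of flows of a bridgeless graph determines its matroid \cite{CV, SW}. Griffith studied the further information in the theta divisor \cite{Gri}, using Backman's theory of partial orientations \cite{Bac}. We borrow the encoding by partial orientations and some terminology of \cite{Gri}, but do not depend on its theorems. Melo, Rapagnetta, and Viviani showed that one curve can have nonisomorphic fine compactified Jacobians \cite{MRV}. Abreu and Pacini showed that the poset of quasistable divisors determines the biconnected components of a bridgeless graph \cite{AP}. Theorem \ref{lifting} is a statement of this kind for arbitrary general V-stability conditions.

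\section{Technical background and relations between sheaves and orientations} \label{background}

We work over an algebraically closed field $k$. Curves are reduced, connected, and projective. A \textit{sheaf} on a curve $X$ is torsion-free of rank one on every component. Let $V$ be the set of components of $X$. We identify subsets $W \subseteq V$ with subcurves, and write $F_W$ for the restriction of $F$ to $W$ modulo torsion. For $\psi \in \R^V$ we write $\psi(W)$ for $\sum_{v \in W} \psi(v)$. We call $W$ \textit{biconnected} if $W$ and its complement $W^c$ are nonempty and connected.

\begin{defn} \label{V}
A \textit{V-stability condition} of characteristic $\chi \in \Z$ assigns an integer $s_W$ to each biconnected $W$, subject to two rules.
\begin{enumerate}
\item The number $\epsilon_W := s_W + s_{W^c} - \chi$ is $0$ or $1$.
\item For each ordered partition of $V$ into biconnected sets $W_1, W_2, W_3$, we have
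\[ \epsilon_{W_3} \leq s_{W_1} + s_{W_2} + s_{W_3} - \chi \leq \epsilon_{W_1} + \epsilon_{W_2}. \]
\end{enumerate}
We call $s$ \textit{general} if every $\epsilon_W$ is $1$. We call $s$ \textit{classical} if there is a $\psi \in \R^V$ with $\psi(V) = \chi$ and $s_W = \lceil \psi(W) \rceil$ for every biconnected $W$.

Let $\mc J_s$ be the stack of sheaves $F$ with $\chi(F) = \chi$ and $\chi(F_W) \geq s_W$ for all biconnected $W$.
\end{defn}

The second rule condenses the list of cases in \cite{FPV1}.

\begin{theorem}[Fava--Pagani--Viviani] \label{fpv}
Let $s$ be a V-stability condition on $X$.
\begin{enumerate}
\item The stack $\mc J_s$ is of finite type, is open in the stack of sheaves, and has a proper good moduli space $J_s$. The same holds relatively for a family of curves with V-stability conditions compatible with specialization.
\item If $s$ is general, then $J_s$ is a fine moduli space of simple sheaves.
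\item If $s$ is classical, then $J_s$ is projective.
\item If $X$ is nodal, its smoothable compactified Jacobians are exactly the $J_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{FPV1, FPV2}. The third item goes back to \cite{OS, Sim}.
\end{proof}

The $J_s$ are called \textit{V-compactified Jacobians}. We will use the following standard properties of good moduli spaces \cite{Alp}, \cite[Appendix A]{AHH}. They commute with base change and are universal for maps to algebraic spaces. Distinct closed points of $\mc J_s$ have distinct images in $J_s$. Finally, since $J_s$ is proper, a map from the generic point of a discrete valuation ring to $\mc J_s$ extends over the closed point after an extension of the ring.

Until Subsection \ref{planar section}, $X$ is nodal. Let $G = (V,E)$ be its dual graph, which may have loops and parallel edges. Fix an orientation with origin and target maps $o$ and $t$, and put $\partial e = t(e) - o(e)$. We regard each $H \subseteq E$ as a spanning subgraph. Its space of \textit{flows} $H_1(H,\R) \subseteq \R^E$ is the orthogonal complement in $\R^H$ of the \textit{coboundaries} on $H$, and $H^1(H,\R)$ is the quotient of $\R^H$ by the coboundaries. We write $e^*$ for the class of the indicator function of $e$.

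A sheaf $F$ amounts to three pieces of data: the set $H$ of nodes at which it is invertible, a line bundle $\tilde F$ on the normalization of $X$, and an identification of the two fibers of $\tilde F$ over each $e \in H$. Let $D(v)$ be the Euler characteristic of $\tilde F$ on the component $v$. We call $(H,D)$ the \textit{type} of $F$. Then $\chi(F_W)$ is $D(W)$ minus the number of edges of $H$ with both ends in $W$.

The connected group $\Pic^0(X)$ of line bundles of multidegree zero acts transitively on the sheaves of each type. It acts on $\mc J_s$, and hence on $J_s$. The isomorphism classes obtained from $F$ by rescaling the identifications form a torsor under the torus $H^1(H,\Gm)$, whose character lattice is $H_1(H,\Z)$.

Partial orientations account for only finitely many types. To reach all of them, we allow an edge to be reversed repeatedly in the same direction.

\begin{defn}
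Fix $D_0 \in \Z^V$ with $D_0(V) = \chi$. A \textit{lifted orientation} is a vector $m \in (\frac12 \Z)^E$. Its \textit{oriented edges} and its \textit{Chern class} are
\[ H(m) = \{ e : m_e \notin \Z \}, \qquad c(m) = D_0 + \sum_{e \in E} \big( \lceil m_e \rceil\, t(e) - \lfloor m_e \rfloor\, o(e) \big). \]
A sheaf \textit{has type $m$} if its type is $(H(m), c(m))$.
\end{defn}

When all entries are $0$ or $\pm \frac12$, the vector $m$ is a partial orientation, and $c(m) - D_0$ is the sum of the targets of its edges. Since $G$ is connected, every sheaf of characteristic $\chi$ has type $m$ for some $m$, which is unique modulo $H_1(G,\Z)$. For such a sheaf, $\chi(F_W)$ equals
\begin{equation} \label{chi}
\chi_W(m) := D_0(W) + \sum_{e \text{ enters } W} \lceil m_e \rceil - \sum_{e \text{ leaves } W} \lfloor m_e \rfloor .
\end{equation}
Let $\Sigma$ be the set of $m$ with $\chi_W(m) \geq s_W$ for all biconnected $W$. It is invariant under $H_1(G,\Z)$, with finitely many orbits.

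\begin{defn}
For $a \in \R^{H(m)}$, the \textit{specialization} $m[a]$ is obtained by adding $\frac12 \sgn a_e$ to $m_e$ for each $e \in H(m)$. For $x \in \R^E$, the \textit{generization} $m\langle x \rangle$ is obtained by adding $\frac12 \sgn x_e$ to $m_e$ for each $e \notin H(m)$. We call $m \in \Sigma$ \textit{closed} if $m[b] \notin \Sigma$ for every nonzero coboundary $b$ on $H(m)$.
\end{defn}

Thus specializing deorients edges and generizing orients them. By \eqref{chi}, a generization of an element of $\Sigma$ lies in $\Sigma$. The following lemma is a form of the description of V-stability by spanning trees in \cite{Viv, FPV2}.

\begin{lemma} \label{tree}
Let $T$ be a spanning tree, and prescribe an integer for each edge outside $T$. Exactly one closed $m \in \Sigma$ has these entries. If $W$ is either component of $T - e$ for an edge $e \in T$, then $\chi_W(m) = s_W$.
\end{lemma}

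\begin{proof}
Let $m$ be any lifted orientation with the prescribed entries. We claim that if $\chi_W(m) \geq s_W$ for the components $W$ of all the forests $T-e$, then $m \in \Sigma$.

We check the inequalities for a biconnected $W$ and its complement by induction on the number of edges of $T$ between them. If there is one edge, this is the hypothesis. Otherwise we may suppose that $T$ induces a disconnected forest on $W$. Since $W$ is connected in $G$, we can split it into connected sets $W_1$ and $W_2$ with no edge of $T$ between them. Each is joined to $W_3 = W^c$ by an edge of $T$. So each is biconnected, and the inductive hypothesis applies to it. As $m$ is integral on the edges between $W_1$ and $W_2$, formula \eqref{chi} and Definition \ref{V} give
\begin{align*}
\chi_W(m) &= \chi_{W_1}(m) + \chi_{W_2}(m) \geq s_{W_1} + s_{W_2} \geq \chi + \epsilon_{W_3} - s_{W_3} = s_W, \\
\chi_{W_3}(m) &= \chi_{W_1^c}(m) + \chi_{W_2^c}(m) - \chi \geq \chi + \epsilon_{W_1} + \epsilon_{W_2} - s_{W_1} - s_{W_2} \geq s_{W_3}.
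\end{align*}
This proves the claim.

Now let $W$ be the component of $T - e$ which $e$ enters. The inequalities for $W$ and $W^c$ read $\lceil m_e \rceil \geq \alpha_e$ and $\lfloor m_e \rfloor \leq \alpha_e - \epsilon_W$, for an integer $\alpha_e$ depending only on the prescribed entries. If $\epsilon_W = 1$ they force $m_e = \alpha_e - \frac12$. If $\epsilon_W = 0$ they allow $\alpha_e$ and $\alpha_e \pm \frac12$.

Let $m^0$ be the solution which takes the value $\alpha_e$ whenever there is a choice. It makes all these inequalities equalities. It has no other specialization in $\Sigma$, so it is closed. Every other solution specializes to $m^0$, and every cochain on a forest is a coboundary, so no other solution is closed.
\end{proof}

\section{Limits of orientations} \label{limits}

We now express the properness of $J_s$ in terms of $\Sigma$. Let $F$ have type $m$, and put $H = H(m)$. For $u \in (\mathbb P^1)^H$, let $F_u$ be the sheaf of sections of $\tilde F$ whose value on the origin branch of each $e \in H$ is $u_e$ times the value on the target branch. These sheaves are the kernels of a surjection of flat families, so they form a flat family. Up to isomorphism they are unchanged by the action of $\Gm^V$ on $u$ through coboundaries.

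If $u_e = 0$, sections must vanish on the origin branch. This lowers $D(o(e))$ by one, as does adding $\frac12$ to $m_e$. The case $u_e = \infty$ is symmetric. So for $a \in \Z^H$, setting $u_e = \tau^{a_e}$ gives a family over the $\tau$-line whose fiber at $\tau = 0$ has type $m[a]$. It is standard that there are no other limits.

\begin{lemma} \label{all limits}
Let $R \supset k$ be a discrete valuation ring with fraction field $K$. Let $\mc F$ be a family of sheaves over $R$ with generic fiber $F_u$, where $u \in (K^\times)^H$. After changing $u$ by an element of $(K^\times)^V$, the family $\mc F$ is pulled back along the map $\Spec R \to (\mathbb P^1)^H$ extending $u$.
\end{lemma}

\begin{proof}
Away from the nodes of the special fiber, the pullback of $\mc F$ to the normalization of $X_R$ is a line bundle modulo torsion. This extends to a line bundle on the whole normalization, which is smooth over $R$. The extension is isomorphic to $\tilde F$ over $K$, hence over $R$. Choosing an isomorphism identifies the generic fiber of $\mc F$ with $F_{u'}$ for some $u'$ in the orbit of $u$. Now $\mc F$ and the family defined by $u'$ agree away from finitely many closed points. Both have depth two at these points, so they agree everywhere.
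\end{proof}

Applying this with $u = 1$ shows that a sheaf of closed type is a closed point of $\mc J_s$.

\begin{prop} \label{unique limit}
Let $m \in \Sigma$ and $\lambda \in H^1(H(m),\Q)$. Among the vectors $m[a]$, where $a$ is a rational cochain representing $\lambda$, exactly one is a closed element of $\Sigma$.
\end{prop}

\begin{proof}
We may scale $\lambda$ by a positive integer. Choose an integral representative $a$ and a sheaf $F$ of type $m$. After extending $k[[\tau]]$, the sheaf $F_{\tau^a}$ has a limit in $\mc J_s$. By Lemma \ref{all limits}, we may therefore change the representative so that $m[a] \in \Sigma$.

If $m[a]$ is not closed, then $m[a][b] \in \Sigma$ for a nonzero coboundary $b$ on $H(m[a])$. Extend $b$ to a coboundary on $H(m)$. Then $m[a][b] = m[a + \delta b]$ for small $\delta > 0$, and this vector has fewer oriented edges. Repeating this proves existence.

Suppose $m[a]$ and $m[a']$ are both closed, with $a$ and $a'$ integral and cohomologous. The families $F_{\tau^a}$ and $F_{\tau^{a'}}$ define maps $\mathbb A^1 \to J_s$ which agree on $\Gm$, and hence at $0$. Both special fibers are closed points of $\mc J_s$, so they are isomorphic. Thus $m[a] - m[a']$ is a flow on $H(m)$, and is orthogonal to the coboundary $a - a'$. That is,
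\[ \sum_{e \in H(m)} (\sgn a_e - \sgn a'_e)(a_e - a'_e) = 0. \]
Each term is nonnegative, and is positive when the two signs differ. So $m[a] = m[a']$.
\end{proof}

The next result says that the closed vectors near a given one are arranged like the faces of a coordinate hyperplane arrangement in the cycle space.

\begin{prop} \label{local}
Let $m' \in \Sigma$ be closed. A generization $m$ of $m'$ is closed if and only if $m = m' \langle x \rangle$ for some $x \in H_1(G,\R)$.
\end{prop}

\begin{proof}
Let $A = H(m) \setminus H(m')$, and write $m' = m[a]$ with $a$ equal to $\pm 1$ on $A$ and zero elsewhere. The coboundaries on $H(m)$ supported on $A$ form the orthogonal complement of the projection of $H_1(H(m),\R)$ to $\R^A$. So by Stiemke's theorem of the alternative, exactly one of the following holds.
\begin{enumerate}
\item Some flow $x$ on $H(m)$ has $\sgn x_e = -a_e$ for all $e \in A$.
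\item Some nonzero coboundary $b$ on $H(m)$ is supported on $A$ and has $a_e b_e \geq 0$ for all $e$.
\end{enumerate}
The first says precisely that $m = m'\langle x \rangle$ for a flow $x$. In the second case $m[b]$ is a generization of $m'$, so it lies in $\Sigma$, and $m$ is not closed.

Conversely, suppose $m$ is not closed. Then $m[b] \in \Sigma$ for a nonzero coboundary $b$, which we may take to be rational. Apply Proposition \ref{unique limit} to $m[b]$ and the restriction of $a$. We obtain a cochain $a'$ on $H(m)$, cohomologous to $a$, such that $m[b][a']$ is closed. For large $N$ this vector is $m[Nb + a']$, and $Nb + a'$ is also cohomologous to $a$. By uniqueness, $m[Nb + a'] = m[a]$. Hence $b$ is as in the second case.
\end{proof}

\begin{defn}
Let $m$ be closed and let $m' = m[a]$ be a closed specialization. We let $\sigma(m,m') \subseteq H^1(H(m),\R)$ be the cone generated by the vectors $a_e e^*$.
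\end{defn}

\begin{cor} \label{fan}
For fixed closed $m$, the cones $\sigma(m,m')$ are distinct and form a complete fan. The faces of $\sigma(m,m')$ are the $\sigma(m,m'')$ with $m''$ a generization of $m'$.
\end{cor}

\begin{proof}
The relative interior of $\sigma(m,m')$ consists of the classes of the cochains $a$ with $m[a] = m'$. By Proposition \ref{unique limit}, these relative interiors partition the rational points. The cones are rational and finite in number, so they cover the space and have disjoint relative interiors.

A face of $\sigma(m, m[a])$ is cut out by a flow $x$ on $H(m)$ with all $a_e x_e \leq 0$, and is generated by the $a_e e^*$ with $x_e = 0$. It is therefore $\sigma(m, m[a]\langle x \rangle)$. By Proposition \ref{local}, the vectors $m[a]\langle x\rangle$ so obtained are exactly the closed vectors between $m$ and $m[a]$. Finally, the smallest face contains $0$ in its relative interior, so it is $\sigma(m,m) = \{0\}$.
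\end{proof}

\section{The divisor of an ample class} \label{ample}

\begin{defn}
A \textit{positive class} on $J_s$ is a line bundle with positive degree on every curve in $J_s$. When $k = \C$, we also allow a class in $H^2(J_s, \R)$ which is positive on every curve.
\end{defn}

The goal of this section is the following.

\begin{theorem} \label{main}
Let $s$ be a V-stability condition on a nodal curve. The following are equivalent.
\begin{enumerate}
\item $s$ is classical.
\item $J_s$ is projective.
\item $J_s$ has a positive class.
\end{enumerate}
\end{theorem}

We know $(1) \Rightarrow (2)$ from Theorem \ref{fpv}, and $(2) \Rightarrow (3)$ is clear. For the rest of the section we fix a positive class $\eta$.

\subsection{Preliminary constructions} \label{polytopes}

For closed $m$, let $Z_m$ be the complete toric variety of the fan in Corollary \ref{fan}. Its torus is $H^1(H(m), \Gm)$. By the description of faces, the orbit closure belonging to $\sigma(m,m')$ is $Z_{m'}$.

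\begin{lemma} \label{toric map}
Let $F$ have closed type $m$. Then $u \mapsto F_u$ induces a morphism $f_F: Z_m \to J_s$ which contracts no invariant curve. Its restriction to $Z_{m'}$ is $f_{F'}$ for a sheaf $F'$ of type $m'$.
\end{lemma}

\begin{proof}
Write $m' = m[a]$. Let $U \subseteq (\mathbb P^1)^{H(m)}$ be the product of the sets $\mathbb P^1 \setminus \{\infty\}$, $\mathbb P^1 \setminus \{0\}$, or $\Gm$, according as $a_e$ is positive, negative, or zero. For $u \in U$ the type of $F_u$ is a generization of $m'$, so we have a $\Gm^V$-invariant morphism $U \to J_s$.

The invariant monomials on $U$ are the integral flows $x$ on $H(m)$ with all $a_e x_e \geq 0$. So the good quotient of $U$ is the affine chart of $Z_m$ belonging to $\sigma(m,m')$, and our morphism descends to this chart. The resulting maps agree on the torus, hence glue since $J_s$ is separated. The closed orbit of $U$ parameterizes sheaves of type $m'$ and maps onto the closed orbit of the chart, which gives the last assertion.

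Finally, each $f_{F'}$ is injective on its torus, whose points give nonisomorphic sheaves which are closed in $\mc J_s$. So no invariant curve is contracted.
\end{proof}

On a complete toric variety, a real divisor class which is positive on all invariant curves is ample, and over $\C$ every class in $H^2(-,\R)$ is a real Cartier divisor class \cite[Chapters 6 and 12]{CLS}. This allows the following definition.

\begin{defn}
Let $\Delta_m \subset H_1(H(m),\R)$ be the polytope of $f_F^*\eta$. Its outer normal fan is the fan of $Z_m$, and the lattice length of each edge is the degree of $\eta$ on the corresponding invariant curve.
\end{defn}

This polytope is defined up to translation. It does not depend on $F$, because $\Pic^0(X)$ is connected and acts transitively on sheaves of type $m$. In particular $\Delta_{m+\gamma} = \Delta_m$ for $\gamma \in H_1(G,\Z)$. By Lemma \ref{toric map}, the face of $\Delta_m$ dual to $\sigma(m,m')$ is a translate of $\Delta_{m'}$.

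\begin{defn}
Let $\mc P$ be the polyhedral complex with a cell $\Delta_m$ for each closed $m \in \Sigma$, with faces identified by these translations. For $p \in \mc P$, let $\mu(p)$ be the vector whose cell contains $p$ in its relative interior.
\end{defn}

The complex $\mc P$ is locally finite, and it is nonempty by Lemma \ref{tree}. The group $H_1(G,\Z)$ acts on it freely, with compact quotient, and $\mu(\gamma p) = \mu(p) + \gamma$.

\subsection{Developing the polytopes} \label{developing}

\begin{lemma} \label{chart}
The complex $\mc P$ is a manifold with charts in $H_1(G,\R)$ whose transition maps are translations. The group $H_1(G,\Z)$ acts by translations in these charts. For each $p$ and all sufficiently small flows $x$,
\begin{equation} \label{local rule}
\mu(p + x) = \mu(p) \langle x \rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $m' = \mu(p)$. The cells containing $p$ are the $\Delta_m$ with $m$ a closed generization of $m'$. If $m' = m[a]$, the tangent cone of $\Delta_m$ at $p$ is
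\[ \{ x \in H_1(H(m),\R) : a_e x_e \leq 0 \text{ for all } e \}. \]
Its relative interior is the set of flows $x$ with $m' \langle x \rangle = m$. By Proposition \ref{local}, these sets partition $H_1(G,\R)$. So the maps $q \mapsto q - p$ on the various cells combine to a homeomorphism from a neighborhood of $p$ to a neighborhood of $0$. All of the assertions follow.
\end{proof}

\begin{prop} \label{arrangement}
The charts of Lemma \ref{chart} extend to an identification $\mc P \cong H_1(G,\R)$. If $e$ is a bridge, then $\mu(p)_e$ is constant. Otherwise there is a strictly increasing function $j_e : \Z \to \R$, unbounded in both directions, such that
\[ \mu(p)_e = \begin{cases} n & \text{if } p_e = j_e(n), \\ n + \frac12 & \text{if } j_e(n) < p_e < j_e(n+1). \end{cases} \]
\end{prop}

\begin{proof}
Let $\mc P_0$ be a component of $\mc P$. Its stabilizer $\Lambda \subseteq H_1(G,\Z)$ acts on it cocompactly by isometries, so it is a complete flat manifold. The developing map therefore identifies its universal cover with $H_1(G,\R)$. Pull $\mu$ back to this cover.

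By \eqref{local rule}, the function $\mu(p)_e$ is locally constant on each level set of the coordinate $p_e$. These level sets are connected, so $\mu(p)_e$ depends only on $p_e$. In particular it is constant for a bridge. For any other edge, \eqref{local rule} shows that it is a nondecreasing step function of $p_e$. It is locally constant where it is not an integer, and at each step it passes from $n - \frac12$ through $n$ to $n + \frac12$.

A deck transformation of the cover is a translation preserving $\mu$. If it were nontrivial, monotonicity would make $\mu$ constant along a line. That line would lie in a single lifted cell, but the cells are bounded. So $\mc P_0 \cong H_1(G,\R)$.

Now $\Lambda$ acts cocompactly on $H_1(G,\R)$ by translations, so it has finite index in $H_1(G,\Z)$. If $e$ is not a bridge, some $\gamma \in \Lambda$ therefore has $\gamma_e \neq 0$. Hence $\mu(p)_e$ is unbounded in both directions on $\mc P_0$, which gives the function $j_e$.

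It remains to show that $\mc P$ is connected. Fix a spanning tree $T$. The coordinates of a flow outside $T$ can be chosen freely, so $\mc P_0$ contains a point $p$ such that $\mu(p)$ vanishes outside $T$. By Lemma \ref{tree}, only one cell of $\mc P$ contains such points. Every component contains this cell, so there is only one component.
\end{proof}

\subsection{Proof of the main theorem} \label{proof}

So far the spacing of the hyperplanes $p_e = j_e(n)$ is arbitrary. Periodicity removes this freedom, and we can now prove Theorem \ref{main}.

\begin{proof}
We must show $(3) \Rightarrow (1)$. Under Proposition \ref{arrangement}, each $\gamma \in H_1(G,\Z)$ acts as translation by a flow $\rho(\gamma)$. The map $\rho$ is a homomorphism, and we extend it to a linear endomorphism of $H_1(G,\R)$.

Let $e$ be an edge which is not a bridge. From $\mu(p + \rho(\gamma)) = \mu(p) + \gamma$ we obtain
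\[ j_e(n + \gamma_e) = j_e(n) + \rho(\gamma)_e \]
for all $n$ and $\gamma$. Taking $\gamma$ to be a cycle with $\gamma_e = 1$ shows that $j_e$ is an arithmetic progression, say $j_e(n) = \ell_e (n - b_e)$ with $\ell_e > 0$. The same equation then gives $\rho(\gamma)_e = \ell_e \gamma_e$ for every $\gamma$. So $\rho$ acts on each edge separately. For a bridge, let $b_e$ be the constant value of $\mu(p)_e$.

For a real number $z$, write $\overline z = \frac12(\lfloor z \rfloor + \lceil z \rceil)$. This has the same floor and ceiling as $z$. We have shown that for every flow $y$ and every edge $e$,
\[ \mu(\rho(y))_e = \overline{y_e + b_e}. \]
We claim that $s$ is the classical condition attached to the real divisor
\[ \psi := D_0 + \partial b, \]
which satisfies $\psi(V) = \chi$.

Let $W$ be biconnected. Choose a spanning tree $T$ with exactly one edge between $W$ and $W^c$. Choose a flow $y$ so that $z = y + b$ is integral outside $T$, and let $m = \mu(\rho(y))$. Then $m$ is closed and integral outside $T$, so $s_W = \chi_W(m)$ by Lemma \ref{tree}. In \eqref{chi} we may replace $m$ by $z$, and at most one of the entries appearing there is not an integer. Since $\partial y = 0$, we conclude that
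\[ s_W = \big\lceil D_0(W) + (\partial z)(W) \big\rceil = \lceil \psi(W) \rceil. \qedhere \]
\end{proof}

\begin{remark}
Smoothability cannot be dropped. The nonsmoothable fine compactified Jacobians in genus one of \cite{PT1} are not classical, but they are curves, and so are projective. What fails for them is the uniqueness in Lemma \ref{tree}, and with it the connectedness of $\mc P$.
\end{remark}

\section{Interpretation of isomorphisms in terms of graphs} \label{torelli}

In this section $s$ is general, and we do not assume there is a positive class. For $m \in \Sigma$ the graph $H(m)$ is connected. Otherwise some biconnected $W$ would have no edge of $H(m)$ in its cut, giving $\chi = \chi_W(m) + \chi_{W^c}(m) \geq \chi + 1$. Since the support of a nonzero coboundary contains a cut, every element of $\Sigma$ is closed.

\begin{defn}
For $m \in \Sigma$, let $Q(m) \subset \R^E$ be the cube on which $z_e = m_e$ for $e \in H(m)$ and $|z_e - m_e| \leq \frac12$ otherwise. Let $|\Sigma|$ be the union of these cubes. A \textit{slice} is a set $|\Sigma| \cap \{z_e = n\}$, where $n \in \Z$ and $e$ is not a bridge.
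\end{defn}

At a sheaf of type $m$, the space $J_s$ is formally the product of a smooth factor and one node for each $e \notin H(m)$ \cite{CKV}. The two branches of that node correspond to the two ways of orienting $e$. So the singularity strata of $J_s$ are the loci of fixed type, and the branches along a stratum correspond to the vertices of $Q(m)$. In other words, the cubical dual complex of $J_s$ is $|\Sigma|/H_1(G,\Z)$.

\begin{lemma} \label{contractible}
The complex $|\Sigma|$ and each of its slices are homeomorphic to euclidean spaces.
\end{lemma}

\begin{proof}
Let $Y$ be $|\Sigma|$ or a slice $\{z_e = n\}$, and correspondingly let $H$ be $E$ or $E - e$. Then $Y$ is a cubical complex in $\R^H$, nonempty by Lemma \ref{tree}, whose vertices are vectors $m$ with $H(m) = H$.

Consider the projection $Y \to H^1(H,\R)$. At a vertex $m$, it takes the tangent cone of the cube indexed by $m'$ onto $\sigma(m,m')$, and does so isomorphically because $H(m')$ is connected. By Corollary \ref{fan} the projection is a local homeomorphism. It is equivariant for $H_1(H,\Z)$, which acts cocompactly on both sides, so it is a covering. Thus each component $Y_0$ is a euclidean space, and its stabilizer $\Lambda$ has finite index.

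Fix a spanning tree $T \subseteq H$. The coordinate projection $Y_0 \to \R^{H \setminus T}$ is equivariant for $\Lambda$, which is a lattice in the target. It induces a homotopy equivalence of the quotient tori, so it is surjective. Hence $Y_0$ meets a cube $Q(m)$ with $m$ vanishing on $H \setminus T$ (and with $m_e = n$, in the case of a slice). By Lemma \ref{tree} there is only one such $m$, so $Y$ is connected.
\end{proof}

A \textit{cyclic bijection} between graphs is a bijection $\varphi$ of edge sets preserving simple cycles in both directions. Given a sign for each edge, we write $\varphi_*$ for the resulting signed permutation of coordinates.

\begin{theorem} \label{lifting}
Let $s$ and $s'$ be general V-stability conditions on nodal curves $X$ and $X'$ without separating nodes. Suppose $J_s \cong J_{s'}$. Then there are a cyclic bijection $\varphi: E \to E'$, a choice of signs, and a vector $b \in \Z^{E'}$ such that
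\[ \varphi_* H_1(G,\Z) = H_1(G',\Z) \quad \text{and} \quad \Sigma' = \varphi_* \Sigma + b. \]
\end{theorem}

\begin{proof}
The isomorphism induces an isomorphism of dual complexes. By Lemma \ref{contractible}, this lifts to an isomorphism of cubical complexes $h: |\Sigma| \to |\Sigma'|$, equivariant for an isomorphism $H_1(G,\Z) \cong H_1(G',\Z)$.

Since slices are connected, they are exactly the hyperplanes of these complexes, that is, the sets obtained by continuing a midcube through adjacent cubes. So $h$ takes slices to slices. As $G$ has no bridges, the slices belonging to one edge form a single orbit of $H_1(G,\Z)$. Thus $h$ determines a bijection $\varphi: E \to E'$.

Coorient each slice in the direction of its increasing coordinate. Translations preserve these coorientations, so $h$ either preserves them on all slices belonging to $e$ or reverses them on all. This defines the sign of $e$. Now $h$ takes each unit step in direction $e$ to the step $\varphi_* e$. Since $|\Sigma|$ is connected, $h(z) = \varphi_* z + b$ for a constant $b$, which is integral because $h$ preserves vertices. Taking centers of cubes gives the second equality, and equivariance gives the first. Simple cycles are the minimal supports of nonzero flows, so $\varphi$ is a cyclic bijection.
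\end{proof}

\begin{cor} \label{three connected}
Suppose in addition that $G$ and $G'$ are simple and $3$-connected. Then there are a graph isomorphism identifying $G$ with $G'$ and a divisor $\mc E \in \Z^V$ such that either
\[ s'_W = s_W + \mc E(W) \text{ for all } W, \quad \text{or} \quad s'_W = s_{W^c} - \chi + \mc E(W) \text{ for all } W. \]
If $X = X'$ and $G$ has no nontrivial automorphisms, this condition is also sufficient for $J_s \cong J_{s'}$.
\end{cor}

\begin{proof}
By Whitney's theorem \cite{Whi}, a cyclic bijection between simple $3$-connected graphs is induced by a graph isomorphism. Identify the graphs and their orientations through it. A change of signs which preserves flows is constant on each cycle, hence constant. So $\Sigma' = \pm \Sigma + b$. By Lemma \ref{tree}, $s_W$ is the minimum of $\chi_W$ on $\Sigma$, and the two formulas follow from \eqref{chi}.

For sufficiency, tensor with a line bundle of multidegree $\mc E$. In the second case first apply $F \mapsto \mc Hom(F, \omega_X)$, which replaces $\chi(F_W)$ by $\chi(F_{W^c}) - \chi$.
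\end{proof}

The divisor $\mc E$ plays the part of the rigidity divisor of \cite{Gri}.

\section{Applications, examples, and relations to other results} \label{applications}

\subsection{Examples}

Let $X$ be a union of $n = 2r$ general lines in $\mathbb P^2$, with $r \geq 3$. Its dual graph is complete, so every nonempty proper $W$ is biconnected. Take $\chi = 2$. Set $s_W = 1$ when $|W| < r$ and $s_W = 2$ when $|W| > r$. In each complementary pair of $r$-element sets, give one the value $1$ and the other the value $2$.

Then every $\epsilon_W$ is $1$. In a partition into three parts at most one part has $r$ or more elements, so the second rule of Definition \ref{V} holds as well. We obtain $2^N$ general V-stability conditions, where $N = \frac12 \binom{n}{r}$.

\begin{example}
Let $n = 6$, and make any choice which gives the value $2$ to
\[ \{1,3,5\}, \quad \{1,4,6\}, \quad \{2,3,6\}, \quad \{2,4,5\}. \]
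If $s$ were classical, then $\psi(W) > 1$ for each of these four sets. But they cover each vertex twice, so the four values sum to $2\chi = 4$. By Theorem \ref{main}, $J_s$ is a smoothable fine compactified Jacobian of a plane sextic which is not projective.
\end{example}

\begin{example}
For large $n$ this behavior is typical. A classical member of our family is determined by a region of the arrangement of $N$ hyperplanes $\psi(W) = 1$ in a space of dimension $n-1$. So at most $(N+1)^{n-1} \leq 2^{n^2}$ members are projective.

All members take the value $1$ on single vertices. So in Corollary \ref{three connected}, the divisor $\mc E$ is determined by the graph automorphism and the choice of formula. Each isomorphism class therefore contains at most $2 \cdot n!$ members. Hence this one curve has at least
\[ \frac{2^N - 2^{n^2}}{2 \cdot n!} \]
pairwise nonisomorphic smoothable fine compactified Jacobians which are not projective. This number grows doubly exponentially in $n$.
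\end{example}

\subsection{Curves with planar singularities} \label{planar section}

An ample line bundle need not deform with a compactified Jacobian, but its cohomology class does. This is the reason we allowed cohomology classes in Theorem \ref{main}.

\begin{cor} \label{planar}
Let $X$ be a complex curve with planar singularities, and let $s$ be a V-stability condition on $X$. Then $J_s$ is projective if and only if $s$ is classical.
\end{cor}

\begin{proof}
One direction is part of Theorem \ref{fpv}. For the other, recall that the general equigeneric deformation of $X$ is nodal \cite{DH, MRV}, and that an equigeneric family over a smooth curve has a simultaneous normalization \cite{Tei}. So there is a family over a smooth pointed curve $(B,0)$, with central fiber $X$ and all other fibers nodal, in which the components of all fibers are identified with $V$. Local intersection numbers of plane curves are conserved in families. So after shrinking $B$, the same pairs of components meet in every fiber.

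Thus $s$ is a V-stability condition on every fiber, and whether it is classical does not depend on the fiber. Let $J \to B$ be the proper family given by Theorem \ref{fpv}.

Suppose $J_0$ has an ample line bundle. By proper base change, its first Chern class extends to a class $\eta$ in the cohomology of the preimage of a small disc around $0$. Let $\beta$ be a point of the disc which is generic over a countable field of definition of the family, and let $C \subseteq J_\beta$ be an irreducible curve. Spreading out $C$ and taking a closure, we find a finite cover $B' \to B$ by a smooth curve and a flat proper family of curves in $J \times_B B'$ having $C$ as a fiber.

Each component of the preimage of the disc in $B'$ contains a point over $0$, and the degree of $\eta$ on the fibers of the family is locally constant. So $\eta \cdot C$ is the degree of an ample class on a nonzero effective cycle in $J_0$, and is positive. Therefore $J_\beta$ has a positive class, and $s$ is classical by Theorem \ref{main}.
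\end{proof}

Planarity was used to produce a nodal deformation with the same biconnected subcurves. Our argument says nothing when no such deformation exists.

\begin{question}
Which V-compactified Jacobians of curves with nonplanar singularities are projective?
\end{question}

\end{document}
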